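\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\epsilon\varepsilon
\let\phi\varphi

\title[Analytic approximation for operators of principal type]{Analytic approximation results for differential operators of principal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every distribution solution of a linear partial differential equation of principal type with real analytic coefficients is locally a limit of real analytic solutions. This extends a theorem of Baouendi and Treves from 1983, in which all complex characteristics have to be simple, to operators for which only the real ones are. The principal symbol may be complex, no solvability condition is imposed, and square systems are admitted. The approximating solutions are holomorphic in a fixed polydisc, and they converge in any Sobolev space to which the given solution belongs. The hypothesis is optimal: all analytic operators with a prescribed principal symbol at a point have the approximation property there if and only if this symbol has no multiple real zero other than the origin.
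\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Malgrange \cite{Mal}, the solutions of a homogeneous linear partial differential equation with constant coefficients on a convex open set are limits of exponential polynomial solutions. In particular, even a very singular solution can be approximated by real analytic ones. For variable coefficients convolution no longer preserves solutions, and already the local version of this statement is delicate. Baouendi and Treves \cite{BT81} proved it for involutive systems of analytic vector fields, and their approximation theorem has become a basic tool in CR geometry.

For an operator $P$ of higher order with analytic coefficients, the question whether every distribution solution of $Pu=0$ is locally a limit of analytic solutions dates from the early 1980s, see \cite{Ba,BT83}. Operators with this property are called locally approximable. Analytic hypoelliptic operators trivially belong to this class. Baouendi and Treves \cite{BT83} proved approximability when the \emph{complex} characteristics at the given point are simple, and Baouendi and Rothschild \cite{BR} proved it for left invariant operators on Lie groups. M\'etivier \cite{Me85} treated first order nonlinear equations. Mendoza and Rothschild \cite{MR} introduced and studied a microlocal version of the property. As far as we know, the first non-approximable operators with non-trivial principal symbol at the given point are also due to them.

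The singularities of solutions, however, lie in the \emph{real} characteristic set. One therefore expects a result for all operators of principal type, that is, with simple real characteristics. Such operators need not have a well-posed Cauchy problem and need not even be locally solvable. To the best of our knowledge, it has remained open whether they are locally approximable. We prove that they are, and that no weaker condition on the principal symbol at the given point suffices.

Here are the main results. We write $\Delta_\delta=\{z\in\C^n:\max_j|z_j|<\delta\}$ and $I_\delta=\Delta_\delta\cap\R^n$. Systems of principal type are defined in Definition \ref{def:pt}. For a scalar operator with principal symbol $p$, the condition is that $\partial_\xi p(0,\xi)\neq0$ for all $\xi\in\R^n\setminus\{0\}$.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $P$ be a linear differential operator, or a square system of such operators, with real analytic coefficients in an open neighborhood $U$ of $0\in\R^n$. Assume that $P$ is of principal type at $0$. Then there is $\delta>0$ such that every $u\in\mathscr D'(U)$ with $Pu=0$ is the limit in $\mathscr D'(I_\delta)$ of a sequence of solutions which are holomorphic in $\Delta_{2\delta}$. The sequence can be chosen to converge in $H^r(I_\delta)$ if $u\in H^r_{\rm loc}(U)$, $r\in\R$, and in $C^\infty(\overline{I_\delta})$ if $u$ is smooth.}
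\medskip

For the two notions of approximability in the next theorem, see Definition \ref{def:appr}.

\medskip
\noindent\textbf{Theorem B.} \textit{Let $p_0\in\C[\xi_1,\ldots,\xi_n]\setminus\{0\}$ be homogeneous of degree $m\geq1$. Let $\mathscr P$ be the set of scalar operators of order $m$, with real analytic coefficients near $0$, whose principal symbol at $0$ is $p_0$. The following are equivalent.}
\begin{itemize}
\item[(i)] \textit{$\partial_\xi p_0(\xi)\neq0$ for every $\xi\in\R^n\setminus\{0\}$.}
\item[(ii)] \textit{Every $P\in\mathscr P$ is strongly approximable at $0$.}
\item[(iii)] \textit{Every $P\in\mathscr P$ is locally approximable at $0$.}
\item[(iv)] \textit{If $P\in\mathscr P$ has polynomial coefficients, then every solution in $C^\infty(\R^n)$ is, in some neighborhood of $0$, a distributional limit of real analytic solutions.}
\end{itemize}
\medskip

Theorem B settles the approximation problem as far as it can be decided by the principal symbol at the point. It does not classify individual operators with multiple real characteristics, which may or may not be approximable.

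On a Lie group, the group supplies regularizing operators which commute with $P$. For Theorem A we construct a substitute, namely elliptic analytic pseudodifferential operators $A,A'$ of order one with $PA=A'P$ modulo an analytic kernel. Up to a holomorphic correction, $e^{-sA}u$ is then a solution which depends analytically on $s>0$. For $s$ near $1$ it is holomorphic in a fixed polydisc. A functional annihilating the holomorphic solutions thus annihilates the whole family, hence $u$, and the Hahn--Banach Theorem applies. We use the analytic symbols of Boutet de Monvel and Kr\'ee \cite{BK}. Analyticity of $e^{-sA}u$ is obtained from Hunziker's distortions \cite{Hu} and Angenent's parameter trick \cite{An}.

Section \ref{sec:pre} collects notation and standard facts. Section \ref{sec:crit} contains a sufficient condition for approximability of arbitrary operators. In Section \ref{sec:pt} we verify this condition for systems of principal type, which proves Theorem A. In Section \ref{sec:mult} we treat multiple real characteristics and prove Theorem B. An auxiliary result on analytic symbols is proved in the appendix.

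\section{Preliminaries}\label{sec:pre}

By an \emph{analytic operator} we mean $P=\sum_{|\alpha|\leq m}c_\alpha(x)D^\alpha$, where $m\geq1$, $D=-i\partial$, and the $c_\alpha$ are $N\times N$ matrices of real analytic functions near $0\in\R^n$. The letter $P$ also denotes the full symbol, and $p$ is the principal symbol. Functions take values in $\C^N$. We write $\cO(\Delta_\delta)$ for the Fr\'echet space of holomorphic functions on $\Delta_\delta$, $\cO_P(\Delta_\delta)$ for the kernel of $P$ in it, and $H^r=H^r(\R^n)$. The constant $C$ may change from line to line.

\begin{definition}\label{def:appr}
(a) $P$ is \emph{locally approximable} at $0$ if for every distribution solution $u$ of $Pu=0$ near $0$ there are a neighborhood $V$ of $0$ and real analytic solutions in $V$ which converge to $u$ in $\mathscr D'(V)$, see \cite{MR}.

(b) We call $P$ \emph{strongly approximable} at $0$ if for every open neighborhood $U$ of $0$ in the domain of $P$ there is $\delta>0$ with $I_{2\delta}\subset U$ and the following property. For all $r\in\R$, every solution $u\in H^r_{\rm loc}(U)$ lies in the closure of $\cO_P(\Delta_{2\delta})$ in $H^r(I_\delta)$.
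\end{definition}

\begin{remark}\label{rem:strong}
A strongly approximable operator satisfies the conclusion of Theorem A, and so it is locally approximable. Indeed, apply (b) to a fixed neighborhood $U'\Subset U$. Each $u\in\mathscr D'(U)$ belongs to $H^r_{\rm loc}(U')$ for some $r$. For smooth $u$, use that $\delta$ is independent of $r$ and take a diagonal sequence.
\end{remark}

If $\det p(0,\cdot)\not\equiv0$, there is a real non-characteristic hyperplane through $0$. By the linear Cauchy--Kovalevskaya Theorem, for every $\epsilon>0$ there is $\delta\in(0,\epsilon)$ such that the Cauchy problem with data and right hand side holomorphic in $\Delta_\epsilon$ has a solution in $\cO(\Delta_\delta)$, which depends linearly and continuously on them. In particular, there is a continuous linear map
\begin{equation}\label{eq:CK}
T\colon\cO(\Delta_\epsilon)\to\cO(\Delta_\delta)\quad\text{with}\quad PTg=g.
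\end{equation}

For $0<c<1/2$ let $\Gamma_c=\{\zeta\in\C^n:|\Im\zeta|<c|\Re\zeta|\}$. On $\Gamma_c$ the function $[\zeta]=(\zeta_1^2+\dots+\zeta_n^2)^{1/2}$ is holomorphic and satisfies $\Re[\zeta]\geq|\zeta|/2$. A \emph{formal analytic symbol} of order $d$ is a formal sum $a=\sum_{j\geq0}a_j$ of matrix valued functions such that, for some $\delta,c,C>0$, each $a_j$ is holomorphic on $\Delta_\delta\times\Gamma_c$, positively homogeneous of degree $d-j$ in $\zeta$, and
\[
|a_j(x,\zeta)|\leq C^{j+1}j!\,|\zeta|^{d-j}.
\]
We allow $\delta$ and $c$ to shrink. By \cite[\S1]{BK}, the product
$a\#b=\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b$
of two such symbols is again one, and the orders add. This product is associative and extends the composition of differential operators.

For an amplitude $b$ we put
\[
\Op(b)w(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\eta}\,b(x,y,\eta)w(y)\,dy\,d\eta.
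\]
The next result is contained in the calculus of \cite{BK}. A direct proof is given in the appendix.

\begin{prop}\label{prop:real}
For every formal analytic symbol $a$ of order one there is a holomorphic function $\hat a$ on some $\Delta_\delta\times\Gamma_c$ with
\begin{equation}\label{eq:real}
\Big|\hat a-\sum_{j<k}a_j\Big|\leq C^{k+1}k!\,|\zeta|^{1-k},\qquad k=0,1,2,\ldots
\end{equation}
If $a'$ is a second such symbol and $P\#a=a'\#P$, then the Schwartz kernel of $P\Op(\hat a)-\Op(\hat a')P$ is real analytic near $(0,0)$.
\end{prop}

Let $\cS$ be the Fr\'echet space of smooth matrix valued functions $b$ on $\R^n\times\R^n\times(\R^n\setminus\{0\})$ such that
\[
|\partial_{x,y}^\gamma\partial_\eta^\beta b|\leq C_{\beta\gamma}|\eta|^{1-|\beta|}\quad\text{for all }\beta,\gamma.
\]
Split $b$ by a cut-off function in $\eta$. The high frequency part is a standard amplitude of order one. By a dyadic decomposition, all derivatives of the kernel of the low frequency part are $O((1+|x-y|)^{-n-1})$, so this part is bounded between any two Sobolev spaces. Hence the usual calculus \cite{Ku} shows that $\Op\colon\cS\to L(H^{r+1},H^r)$ is continuous for every $r$. Moreover, if $\Re b(x,x,\eta)\geq c|\eta|$ for $|\eta|\geq1/c$, where $\Re b=(b+b^*)/2$, we have G\aa rding's inequality
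\[
\Re(\Op(b)w,w)_{H^r}\geq\tfrac c2\|w\|_{H^{r+1/2}}^2-C\|w\|_{H^r}^2,
\]
uniformly for $b$ in bounded subsets of $\cS$. Finally, we set
\[
W^r=L^2(0,1;H^{r+1/2})\cap H^1(0,1;H^{r-1/2})\hookrightarrow C([0,1];H^r).
\]

\begin{prop}\label{prop:lions}
Let $b_\lambda\in C([0,1];\cS)$, $F_\lambda\in L^2(0,1;H^{r-1/2})$ and $w^0_\lambda\in H^r$ depend holomorphically on $\lambda$ in an open subset of $\C^k$. Assume that for each $\lambda$ there is $c>0$ with $\Re b_\lambda(\sigma)(x,x,\eta)\geq c|\eta|$ for all $\sigma$, $x$ and $|\eta|\geq1/c$. Then
\[
\partial_\sigma w+\Op(b_\lambda(\sigma))w=F_\lambda,\qquad w(0)=w^0_\lambda
\]
has a unique solution in $W^r$, and this solution is holomorphic in $\lambda$.
\end{prop}

\begin{proof}
By G\aa rding's inequality and Lions' theorem on coercive evolution equations \cite[Chapter 3, Theorem 4.1]{LM}, the map $w\mapsto(\partial_\sigma w+\Op(b_\lambda)w,w(0))$ is an isomorphism from $W^r$ onto $L^2(0,1;H^{r-1/2})\times H^r$. It is holomorphic in $\lambda$, hence so is its inverse.
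\end{proof}

\section{A criterion for approximability}\label{sec:crit}

In this section we reduce approximability to an identity between formal symbols.

\begin{definition}
Two formal analytic symbols $a,a'$ of order one form a \emph{regularizing pair} for $P$ if $P\#a=a'\#P$ and $a_0(0,\xi)=a_0'(0,\xi)=|\xi|I$ for all $\xi\in\R^n\setminus\{0\}$.
\end{definition}

Fix such a pair and an open neighborhood $U$ of $0$. Let $\hat a,\hat a'$ be as in Proposition \ref{prop:real}, and let $K$ be the kernel considered there. Choose $\rho>0$ so small that the following hold: $I_{6\rho}\subset U$; the coefficients of $P$, the functions $\hat a,\hat a'$, and $K$ are holomorphic when the space variables lie in $\Delta_{6\rho}$; and $a_0(x,\xi)$, $a'_0(x,\xi)$ differ from $|\xi|I$ by at most $|\xi|/4$ for $x\in I_{5\rho}$ and real $\xi\neq0$.

Take $[0,1]$-valued test functions $\phi,\psi_1,\psi$ which are supported in $I_{2\rho},I_{4\rho},I_{5\rho}$ and equal to $1$ on $I_\rho,I_{3\rho},I_{4\rho}$, respectively. We define the following operators on $\R^n$:
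\begin{gather*}
A=\Op\big(\psi(x)\hat a(x,\eta)+(1-\psi(x))|\eta|I\big),\\
A'=\Op\big(\psi(x)\hat a'(x,\eta)+(1-\psi(x))|\eta|I\big),\\
P_\psi=\psi P,\qquad R=P_\psi A-A'P_\psi.
\end{gather*}
For $t\in\C^n$ let $\kappa_t(x)=x+\phi(x)t$. For small real $t$ this is a diffeomorphism of $\R^n$ which is the identity outside $\supp\phi$. Thus $\psi\circ\kappa_t=\psi$ and $\psi_1\circ\kappa_t=\psi_1$. We write $\kappa_t^*w=w\circ\kappa_t$.

\begin{prop}\label{prop:dist}
There are $\epsilon\in(0,\rho/2)$ and $C>0$ with the following properties.
\begin{itemize}
\item[(i)] There is a holomorphic map $\Delta_\epsilon\to\cS$, $t\mapsto b_t$, such that $\kappa_t^*A(\kappa_t^*)^{-1}=\Op(b_t)$ for real $t$, and
\begin{equation}\label{eq:close}
\big|b_t(x,x,\eta)-|\eta|I\big|\leq|\eta|/3\quad\text{for }t\in\Delta_\epsilon,\ x\in\R^n,\ |\eta|\geq C.
\end{equation}
The same holds for $A'$, with amplitudes $b_t'$.
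\item[(ii)] For every $r$, the map $t\mapsto\kappa_t^*R$ extends from $I_\epsilon$ to a holomorphic map $t\mapsto R_t$ from $\Delta_\epsilon$ to $L(H^{r+m+1},H^r)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $\kappa_t(x)-\kappa_t(y)=M(x-y)$, where
\[
M=M_t(x,y)=\int_0^1\kappa_t'(y+\sigma(x-y))\,d\sigma.
\]
The matrix $M-I$ is linear in $t$, and it is $O(|t|)$ with all its derivatives, uniformly in $(x,y)$. For real $t$, the substitution $\xi=M^{-T}\eta$ in the kernel of $\kappa_t^*A(\kappa_t^*)^{-1}$ gives the amplitude
\[
b_t(x,y,\eta)=\Big(\psi(x)\hat a(\kappa_t(x),M^{-T}\eta)+(1-\psi(x))[M^{-T}\eta]I\Big)\frac{\det\kappa_t'(y)}{\det M}.
\]
If $\epsilon$ is small and $t\in\Delta_\epsilon$, then $M^{-T}\eta\in\Gamma_{c/2}$ for real $\eta\neq0$, and $\kappa_t(\supp\psi)\subset\Delta_{11\rho/2}$. So the formula makes sense for complex $t$. Since $|\hat a|\leq C|\zeta|$, Cauchy's inequalities show that $b_t$ is holomorphic with values in $\cS$. For $x=y$ the quotient of the determinants is $1$. Therefore \eqref{eq:real} with $k=1$ yields
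\[
\big|b_t(x,x,\eta)-|\eta|I\big|\leq(\tfrac14+C|t|)|\eta|+C,
\]
and \eqref{eq:close} follows for small $\epsilon$.

(ii) The differential operator $P_t=\kappa_t^*P_\psi(\kappa_t^*)^{-1}$ arises from $\psi P$ by replacing $c_\alpha$ with $c_\alpha\circ\kappa_t$ and $\nabla$ with $(\kappa_t')^{-T}\nabla$. Hence it extends holomorphically in $t$. For real $t$, the operator $\kappa_t^*$ fixes every distribution which vanishes on $I_{3\rho}$. Splitting $R=R(1-\psi_1)+(1-\psi_1)R\psi_1+\psi_1R\psi_1$, we obtain
\[
\kappa_t^*R=\big(P_t\Op(b_t)-\Op(b_t')P_t\big)(1-\psi_1)+(1-\psi_1)R\psi_1+\kappa_t^*\psi_1R\psi_1.
\]
The first term is holomorphic in $t$ by (i), and the second is constant. Because $\psi=1$ on $I_{4\rho}$, the third has the kernel $\psi_1(x)K(\kappa_t(x),y)\psi_1(y)$. This is a holomorphic function of $t$ with values in the test functions on $\R^{2n}$.
\end{proof}

For $0<\epsilon'\leq\epsilon$, let $X^r(\epsilon')$ be the Fr\'echet space of holomorphic maps $F\colon\Delta_{\epsilon'}\to H^r$ which satisfy $F(t)=\kappa_t^*F(0)$ for real $t$.

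\begin{prop}\label{prop:ext}
For $F\in X^r(\epsilon')$, the restriction of $F(0)$ to $I_{\epsilon'}$ extends to an element of $\cO(\Delta_{\epsilon'})$. The resulting linear map $X^r(\epsilon')\to\cO(\Delta_{\epsilon'})$ is continuous.
\end{prop}

\begin{proof}
Let $w=F(0)$. On $I_\rho$ we have $\kappa_t^*w=w(\cdot+t)$, and hence $\partial^\alpha w=\partial_t^\alpha F(0)$. Fix $\epsilon''<\epsilon'$ and a positive integer $k>n/2-r$. Cauchy's inequalities and Sobolev's embedding theorem give
\[
\sup_{I_{\rho/2}}|\partial^\alpha w|\leq C(1+|\alpha|)^k\,\alpha!\,(\epsilon'')^{-|\alpha|}\sup_{t\in\Delta_{\epsilon''}}\|F(t)\|_{H^r}.
\]
So $w$ is real analytic in $I_{\rho/2}$, and its Taylor series at $0$ provides the extension together with the required bounds.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{thm:crit}
Let $P$ be an analytic operator with $\det p(0,\cdot)\not\equiv0$ which has a regularizing pair. Then $P$ is strongly approximable at $0$.
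\end{theorem}

\begin{proof}
We keep the above notation and decrease $\epsilon$ so that
\[
|\phi(x)\kappa_{\sigma t}'(x)^{-1}t|\leq1/3\quad\text{for }t\in\Delta_\epsilon,\ \sigma\in[0,1],\ x\in\R^n.
\]
By \eqref{eq:CK} there are $\delta\in(0,\epsilon/4)$ and a continuous linear map $T\colon\cO(\Delta_\epsilon)\to\cO(\Delta_{2\delta})$ with $PTg=g$. These choices depend only on $P$ and $U$. Let $r\in\R$, and let $u\in H^r_{\rm loc}(U)$ satisfy $Pu=0$.

\emph{Step 1: the regularization.} Let $Z=\{z\in\C\setminus\{0\}:|\arg z|<\pi/4\}$. By \eqref{eq:close}, for $z\in Z$ and $t\in\Delta_\epsilon$ the real parts of $zb_t(x,x,\eta)$ and $zb'_t(x,x,\eta)$ are at least $|z||\eta|/3$ when $|\eta|\geq C$. By Proposition \ref{prop:lions}, the problem
\[
\partial_\sigma f_z+zAf_z=0,\qquad f_z(0)=\psi u
\]
has a unique solution $f_z\in W^r$, which is holomorphic in $z\in Z$. Put $f=f_1$. Uniqueness gives $f(s)=f_s(1)$ for $0<s\leq1$. Thus $f\colon[0,1]\to H^r$ is continuous, and it is real analytic on $(0,1]$.

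\emph{Step 2: $f(s)$ is holomorphic in $\Delta_{\epsilon/2}$ for $s\in[1/2,1]$.} For real $t\in I_\epsilon$, the function $Y_t(\sigma)=\kappa_{\sigma t}^*f(\sigma)$ belongs to $W^r$. By the chain rule it solves
\[
\partial_\sigma Y_t+\Op(b_{\sigma t})Y_t-\phi\,\big((\kappa_{\sigma t}')^{-1}t\big)\cdot\nabla Y_t=0,\qquad Y_t(0)=\psi u.
\]
The amplitude in this equation is holomorphic in $t\in\Delta_\epsilon$. For $x=y$ and large $|\eta|$ it differs from $|\eta|I$ by at most $2|\eta|/3$. So Proposition \ref{prop:lions} extends $t\mapsto Y_t$ holomorphically to $\Delta_\epsilon$. For $s\geq1/2$, the map $t\mapsto Y_{t/s}(s)$ is then an element of $X^r(\epsilon/2)$ with value $f(s)$ at $0$. The claim follows from Proposition \ref{prop:ext}.

\emph{Step 3: $Pf(s)$ is holomorphic in $\Delta_\epsilon$ for all $s\in[0,1]$.} The function $g_z=P_\psi f_z\in W^{r-m}$ satisfies
\[
\partial_\sigma g_z+zA'g_z=-zRf_z,\qquad g_z(0)=P_\psi(\psi u).
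\]
Since $Pu=0$, the initial value vanishes on $I_{4\rho}$ and is therefore fixed by $\kappa_t^*$. Hence, for real $t$, the function $G_{z,t}=\kappa_t^*g_z$ solves
\[
\partial_\sigma G_{z,t}+z\Op(b_t')G_{z,t}=-zR_tf_z,\qquad G_{z,t}(0)=P_\psi(\psi u).
\]
By Proposition \ref{prop:dist}(ii), the right hand side is holomorphic in $(z,t)\in Z\times\Delta_\epsilon$ with values in $L^2(0,1;H^{r-m-1/2})$. By Proposition \ref{prop:lions}, $G_{z,t}$ extends holomorphically to $Z\times\Delta_\epsilon$ with values in $C([0,1];H^{r-m})$. Consequently, $s\mapsto G_{1,\cdot}(s)$ is a continuous map $[0,1]\to X^{r-m}(\epsilon)$, and $z\mapsto G_{z,\cdot}(1)$ is a holomorphic map $Z\to X^{r-m}(\epsilon)$. The two maps agree on $(0,1]$, because $f(s)=f_s(1)$.

Proposition \ref{prop:ext} now shows that $Pf(s)|_{I_\epsilon}$ extends to some $g(s)\in\cO(\Delta_\epsilon)$. The map $g$ is continuous on $[0,1]$ and real analytic on $(0,1]$, and $g(0)=0$.

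\emph{Step 4: duality.} On $I_{2\delta}$ put $v(s)=f(s)-Tg(s)$. Then $Pv(s)=0$ and $v(0)=u$. As a map into $H^r(I_\delta)$, $v$ is continuous on $[0,1]$ and real analytic on $(0,1]$. By Step 2, $v(s)$ extends to an element of $\cO_P(\Delta_{2\delta})$ for $s\in[1/2,1]$.

Let $\mu$ be a continuous linear functional on $H^r(I_\delta)$ which annihilates $\cO_P(\Delta_{2\delta})$. The function $s\mapsto\mu(v(s))$ vanishes on $[1/2,1]$. By analyticity it vanishes on $(0,1]$, and by continuity $\mu(u)=0$. By the Hahn--Banach Theorem, $u$ lies in the closure of $\cO_P(\Delta_{2\delta})$.
\end{proof}

\section{Approximation for operators of principal type}\label{sec:pt}

In this section we construct regularizing pairs. The following definition is modelled on Dencker's systems of real principal type \cite{De}, but it involves no reality assumption.

\begin{definition}\label{def:pt}
An analytic operator $P$ is of \emph{principal type} at $0$ if there is a matrix $\tilde p(x,\xi)$, which is a homogeneous polynomial in $\xi$ with coefficients analytic near $0$, such that $\tilde p\,p=qI$ for a scalar function $q$ with
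\begin{equation}\label{eq:pt}
\partial_\xi q(0,\xi)\neq0\quad\text{for all }\xi\in\R^n\setminus\{0\}.
\end{equation}
\end{definition}

In this case $\det p(0,\cdot)\not\equiv0$, and thus also $p\,\tilde p=qI$. By Euler's identity, \eqref{eq:pt} holds automatically where $q(0,\xi)\neq0$. So it says exactly that the real zeros of $q(0,\cdot)$ are simple. For scalar $P$ one may take $\tilde p=1$.

The next proposition rests on the fact that a single hypersurface is transversal to the Hamilton field of $q$ along the whole fiber over $0$. Its estimates are of the kind used in analytic WKB constructions, cf.\ \cite[Section 9]{Sj}.

\begin{prop}\label{prop:transport}
Let $L,L'$ be analytic operators of order $M$ with the same principal symbol $qI$, where $q$ satisfies \eqref{eq:pt}. For every formal analytic symbol $f$ of order $d+M-1$ there is a formal analytic symbol $y$ of order $d$ with
\[
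L'\#y-y\#L=f\qquad\text{and}\qquad y_j(0,\cdot)=0\ \text{ for all }j.
\]
\end{prop}

\begin{proof}
Let $l_k,l_k'$ be the parts of degree $M-k$ of the symbols of $L,L'$, and set
\[
T_\nu w=\sum_{k+|\alpha|=\nu}\frac1{\alpha!}\big(\partial_\xi^\alpha l_k'\,D_x^\alpha w-\partial_\xi^\alpha w\,D_x^\alpha l_k\big).
\]
Then $T_0=0$ and $T_1w=-iH_qw+l_1'w-wl_1$, where $H_q=\partial_\xi q\cdot\partial_x-\partial_xq\cdot\partial_\xi$. Sorted by homogeneity, the equation for $y$ becomes
\begin{equation}\label{eq:transport}
T_1y_j=f_j-\sum_{\nu=2}^{j+1}T_\nu y_{j+1-\nu},\qquad j\geq0.
\end{equation}
Let $q_k^*(\xi)$ be the polynomial whose coefficients are the complex conjugates of those of $\partial_{\xi_k}q(0,\xi)$. Put $h(x,\xi)=\sum_kx_kq_k^*(\xi)$ and $\Sigma=\{h=0\}\subset\C^{2n}$. The set $\Sigma$ is conic in $\xi$ and contains $\{x=0\}$. For real $\xi\neq0$ we have
\[
H_qh(0,\xi)=|\partial_\xi q(0,\xi)|^2>0.
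\]
We shall solve \eqref{eq:transport} with the initial conditions $y_j|_\Sigma=0$.

Fix a real unit vector $\xi_0$. Near $(0,\xi_0)$ there are holomorphic coordinates $w=(w_1,w')\in\C\times\C^{2n-1}$, centered at this point, in which $H_q=\partial_{w_1}$ and $\Sigma=\{w_1=0\}$. For a small $\rho_0\in(0,1)$ let
\[
\vartheta(w)=\rho_0-|w_1|-|w'|,\qquad\Omega=\{\vartheta>0\}.
\]
The Cauchy problems \eqref{eq:transport} are linear ordinary differential equations in $w_1$. They successively determine holomorphic functions $y_j$ on $\Omega$, and $y_0$ is bounded. We claim that for suitable $B,\Lambda\geq1$
\begin{equation}\label{eq:ind}
|y_j|\leq B\Lambda^jj!\,\vartheta^{-j}\quad\text{on }\Omega.
\end{equation}
We take $B$ and $\Lambda$ so large that \eqref{eq:ind} holds for $j=0$ and that $|f_j|\leq B\Lambda^{j-1}j!$ on $\Omega$ for $j\geq1$.

There is $c_0\in(0,1]$ such that, for $0<\tau\leq\vartheta(w)$, the open polydisc in the variables $(x,\xi)$ with center $w$ and radius $c_0\tau$ lies in $\{\vartheta>\vartheta(w)-\tau\}$. Since the symbols $l_k,l_k'$ are holomorphic, there is $C_1$ with
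\[
|T_\nu g|\leq C_1^\nu\,\nu!\max_{|\alpha|\leq\nu}|\partial_{x,\xi}^\alpha g|/\alpha!\qquad(\nu\geq2)
\]
pointwise on $\Omega$, for every holomorphic $g$. Assume \eqref{eq:ind} for all indices less than $j\geq1$. Let $2\leq\nu\leq j+1$ and $k=j+1-\nu$. Cauchy's inequalities with $\tau=\nu\vartheta/(j+1)$ give
\[
|T_\nu y_k|\leq C_1^\nu\,\nu!\;B\Lambda^kk!\Big(\frac{j+1}{k\vartheta}\Big)^k\Big(\frac{j+1}{c_0\nu\vartheta}\Big)^\nu,
\]
where the $k$-th power is $1$ if $k=0$. Now $((j+1)/k)^k\leq e^\nu$, $\nu!\leq\nu^\nu$, and $k!\,(j+1)^\nu\leq e^\nu(j+1)!$. With $C_2=e^2C_1/c_0$ it follows that
\[
|T_\nu y_k|\leq B\Lambda^{j+1-\nu}C_2^\nu\,(j+1)!\,\vartheta^{-j-1}.
\]
If $\Lambda\geq2C_2$, the right hand side of \eqref{eq:transport} is therefore bounded by
\[
(1+2C_2^2)B\Lambda^{j-1}(j+1)!\,\vartheta^{-j-1}.
\]
The integral of $\vartheta^{-j-1}$ along the segment from $(0,w')$ to $w$ is at most $\vartheta(w)^{-j}/j$. By Gronwall's inequality,
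\[
|y_j|\leq C_3(1+2C_2^2)B\Lambda^{j-1}\frac{(j+1)!}{j}\,\vartheta^{-j},
\]
where $C_3$ depends only on $l_1$ and $l_1'$. This proves \eqref{eq:ind} as soon as $\Lambda\geq2C_3(1+2C_2^2)$. In particular, $|y_j|\leq C^{j+1}j!$ for all $j$ on a small ball in $\C^{2n}$ with center $(0,\xi_0)$.

Finitely many such balls cover $\{0\}\times S^{n-1}$. If two of them meet, their intersection is convex and contains a point $(0,\xi)$ with real $\xi\neq0$. There $\Sigma$ is transversal to $H_q$. By uniqueness and induction on $j$, the local solutions agree near this point, hence on the whole intersection. For $\lambda$ near $1$, the functions $\lambda^{j-d}y_j(x,\lambda\xi)$ solve the same Cauchy problems, so $y_j$ is homogeneous of degree $d-j$. Extending the $y_j$ by homogeneity to some $\Delta_\delta\times\Gamma_c$ completes the proof.
\end{proof}

Together with Remark \ref{rem:strong}, the next theorem gives Theorem A.

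\begin{theorem}\label{thm:pt}
An analytic operator of principal type at $0$ has a regularizing pair. Consequently, it is strongly approximable at $0$.
\end{theorem}

\begin{proof}
Let $\tilde m$ be the degree of $\tilde p$, and put $\tilde P=\tilde p(x,D)$. The operators $L=\tilde PP$ and $L'=P\tilde P$ have order $M=m+\tilde m$ and principal symbol $qI$. Let $e$ be the formal analytic symbol with the single term $[\zeta]I$. Since $e$ is scalar, $f=P\#e-e\#P$ has order $m$. Proposition \ref{prop:transport} with $d=1-\tilde m$ provides $y$ of order $1-\tilde m$ with $L'\#y-y\#L=f$ and $y_0(0,\cdot)=0$. The symbols
\[
a=e-\tilde P\#y,\qquad a'=e-y\#\tilde P
\]
have order one, and their leading terms equal $|\xi|I$ at $x=0$. By associativity,
\[
P\#a-a'\#P=f-(L'\#y-y\#L)=0.
\]
Thus $(a,a')$ is a regularizing pair, and Theorem \ref{thm:crit} applies.
\end{proof}

The approximating solutions can be taken from an explicit family, which takes the place of Malgrange's exponential polynomials.

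\begin{corollary}
Let $P$ be of principal type at $0$, and let $H\ni0$ be a real hyperplane which is non-characteristic at $0$. After decreasing $\delta$, the solutions in Theorem A can be chosen to have polynomial Cauchy data on $H$.
\end{corollary}

\begin{proof}
Let $w\in\cO_P(\Delta_{2\delta})$. Solve $Pw_k=0$ with the Cauchy data of the $k$-th Taylor polynomial of $w$. By the Cauchy--Kovalevskaya Theorem, $w_k\to w$ in $\cO(\Delta_{2\delta'})$ for some $\delta'\in(0,\delta)$ independent of $w$.
\end{proof}

\begin{example}
(a) Let $L=D_1+iD_2-2i(x_1+ix_2)D_3$ be the Lewy operator on $\R^3$. Let $P=(D_1^2+D_2^2+D_3^2)^2L+Q$, where $Q$ is any analytic operator of order at most four. Then $P$ has multiple complex characteristics, and it is not locally solvable at $0$. It is of principal type, so Theorem A applies.

(b) Every square system whose determinant $\det p$ satisfies \eqref{eq:pt} is of principal type: take for $\tilde p$ the adjugate of $p$. The same is true of every system with principal symbol $qI$, where $q$ satisfies \eqref{eq:pt}, whatever the lower order terms are.
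\end{example}

\section{Approximation for operators with multiple real characteristics}\label{sec:mult}

In this section all operators are scalar, and ${}^tP$ denotes the transpose of $P$. We show that any multiple real zero of the principal symbol can obstruct approximation. The obstruction is a functional obtained by cutting off a solution of the transposed equation. This is a standard device in Runge type problems, see for instance \cite{CK}. Our operators are akin to M\'etivier's example \cite{Me81} of failure of analytic hypoellipticity. For very singular solutions of such equations, compare \cite{CH}.

\begin{theorem}\label{thm:counter}
Let $p_0\neq0$ be a homogeneous polynomial of degree $m\geq1$ with $\partial_\xi p_0(\xi_0)=0$ for some $\xi_0\in\R^n\setminus\{0\}$. Then there are an operator $P$ of order $m$ with polynomial coefficients, whose principal symbol at $0$ is $p_0$, and a solution $h\in C^\infty(\R^n)$ of $Ph=0$ such that there is no neighborhood $V$ of $0$ for which $h$ is a limit in $\mathscr D'(V)$ of real analytic solutions.
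\end{theorem}

\begin{proof}
Necessarily $m,n\geq2$. After a linear change of variables we have $\xi_0=(0,\ldots,0,1)$. Then
\[
p_0(\xi)=\sum_{j,k<n}\xi_j\xi_k\,c_{jk}(\xi)
\]
with homogeneous polynomials $c_{jk}$ of degree $m-2$. Write $x=(x',y)\in\R^{n-1}\times\R$, and put
\begin{gather*}
\omega=\tfrac12|x'|^2-iy,\qquad\nu=\tfrac{n+1}4,\qquad Z_j^\pm=D_j\pm ix_jD_y\quad(j<n),\\
E=y\partial_y+\tfrac12x'\cdot\partial_{x'},\qquad X=E+\nu.
\end{gather*}
One checks that
\[
Z_j^-\omega=Z_j^+\bar\omega=0,\quad E\omega=\omega,\quad E\bar\omega=\bar\omega,\quad{}^tZ_j^\pm=-Z_j^\pm,\quad{}^tX=-X.
\]
We define
\[
P=S-B,\qquad S=\sum_{j,k<n}Z_j^+c_{jk}(D)Z_k^-,\qquad B=X^2+\tfrac12X-D_y.
\]
The second order part of $B$ vanishes at $0$, so the principal symbol of $P$ at $0$ is $p_0$.

\emph{Step 1: two solutions.} Since $\Re\omega\geq0$, the function
\[
h=\int_0^\infty e^{-\lambda\omega}\lambda^{\nu-1}\Phi(\lambda)\,d\lambda,\qquad\Phi(\lambda)=e^{-2\sqrt\lambda},
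\]
is smooth on $\R^n$, and $Z_k^-h=0$. Under the integral sign, $D_y$ acts on $\Phi$ as multiplication by $\lambda$. After an integration by parts, $X$ acts as $-\lambda\partial_\lambda$. Since $(\lambda\partial_\lambda)^2\Phi-\frac12\lambda\partial_\lambda\Phi=\lambda\Phi$, we get $Bh=0$. Hence $Ph=0$.

Next, let
\[
v=\sum_{k\geq0}\gamma_k\,\bar\omega^{-\nu-k},\qquad\gamma_0=1,\qquad k(k+\tfrac12)\gamma_k=(\nu+k-1)\gamma_{k-1}.
\]
As $\gamma_k/\gamma_{k-1}\to0$, this is a holomorphic function of $\bar\omega\in\C\setminus(-\infty,0]$. In particular, $v$ is smooth on $\R^n\setminus\{0\}$. We have $Z_j^+v=0$, and therefore ${}^tSv=0$. Moreover,
\[
{}^tB=X^2-\tfrac12X+D_y,\quad X\bar\omega^{-\nu-k}=-k\bar\omega^{-\nu-k},\quad D_y\bar\omega^{-\nu-k}=-(\nu+k)\bar\omega^{-\nu-k-1}.
\]
So the recursion gives ${}^tBv=0$, and ${}^tPv=0$ on $\R^n\setminus\{0\}$.

Choose a non-increasing $\chi\in C^\infty(\R)$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $R>0$ let
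\[
\chi_R=\chi(|\omega|/R),\qquad\mu_R=[{}^tP,\chi_R]v.
\]
Then $\mu_R$ is a test function supported in $\{R\leq|\omega|\leq2R\}$.

\emph{Step 2: $\mu_R$ annihilates analytic solutions.} Let $u$ be a real analytic solution of $Pu=0$ near the compact set $\{|\omega|\leq2R\}$. For small $\epsilon>0$, replace $y$ by $y-i\epsilon$ in $u$, in $v$, and in the coefficients of $P$. Call the results $u_\epsilon,v_\epsilon,P_\epsilon$. The substitution turns $\bar\omega$ into $\bar\omega+\epsilon$, so $v_\epsilon$ is smooth on all of $\R^n$. By analytic continuation, $P_\epsilon u_\epsilon=0$ and ${}^tP_\epsilon v_\epsilon=0$. Thus
\[
\int u_\epsilon\,[{}^tP_\epsilon,\chi_R]v_\epsilon\,dx=\int u_\epsilon\,{}^tP_\epsilon(\chi_Rv_\epsilon)\,dx=0.
\]
The first integral extends only over $\{R\leq|\omega|\leq2R\}$. Letting $\epsilon\to0$, we obtain $\int u\mu_R\,dx=0$.

\emph{Step 3: $\mu_R$ does not annihilate $h$.} The number $J=\int h\mu_R\,dx$ does not depend on $R$, because $\mu_R-\mu_{R'}$ is the image under ${}^tP$ of the test function $(\chi_R-\chi_{R'})v$. We have
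\[
[{}^tS,\chi_R]v=\sum_{j,k<n}Z_k^-c_{jk}(-D)\big((Z_j^+\chi_R)v\big).
\]
This contributes nothing to $J$, since $Z_k^-h=0$. Furthermore,
\[
[{}^tB,\chi_R]v=X\big((E\chi_R)v\big)+(E\chi_R)\big(Xv-\tfrac12v\big)+(D_y\chi_R)v.
\]
Consequently,
\begin{equation}\label{eq:J}
J=\int\Big((E\chi_R)\big(\tfrac12hv+vXh-hXv\big)-(D_y\chi_R)hv\Big)\,dx.
\end{equation}
We let $R\to\infty$. Note that $Xh=\int_0^\infty e^{-\lambda\omega}\lambda^{\nu-1/2}\Phi(\lambda)\,d\lambda$. In the integrals for $h$ and $Xh$, we rotate the path to the ray $\lambda\omega>0$. On this ray $|\Phi|\leq1$ and $|\Phi-1|\leq2|\lambda|^{1/2}$. It follows that, as $|\omega|\to\infty$,
\[
h=\Gamma(\nu)\omega^{-\nu}+O(|\omega|^{-\nu-1/2}),\qquad Xh=O(|\omega|^{-\nu-1/2}).
\]
The series for $v$ gives $v=\bar\omega^{-\nu}+O(|\omega|^{-\nu-1})$ and $Xv=O(|\omega|^{-\nu-1})$. The dilation $(x',y)\mapsto(\sqrt R\,x',Ry)$ multiplies $\omega$ by $R$ and has Jacobian $R^{2\nu}$. Finally, $D_y\chi_R=O(1/R)$ and $E\chi_R=(|\omega|/R)\chi'(|\omega|/R)$. Inserting all this into \eqref{eq:J} yields
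\[
J=\frac{\Gamma(\nu)}2\int\chi'(|\omega|)\,|\omega|^{1-2\nu}\,dx+O(R^{-1/2}).
\]
Hence $J<0$.

Every neighborhood $V$ of $0$ contains $\{|\omega|\leq2R\}$ for small $R$. By Steps 2 and 3, $\mu_R\in\mathscr D(V)$ then separates $h$ from the real analytic solutions in $V$.
\end{proof}

\begin{example}
For $n=2$ and $p_0=\xi_1^2$, the operator just constructed has the principal symbol
\[
\xi_1^2+x_1^2\xi_2^2+\big(\tfrac12x_1\xi_1+x_2\xi_2\big)^2.
\]
It is elliptic except at the origin. So a single double characteristic line over a single point can destroy approximability.
\end{example}

It remains to combine the results.

\begin{proof}[Proof of Theorem B]
If (i) holds, every $P\in\mathscr P$ is of principal type at $0$, so (ii) follows from Theorem \ref{thm:pt}. By Remark \ref{rem:strong}, (ii) implies (iii), and (iv) is a special case of (iii). By Theorem \ref{thm:counter}, (iv) implies (i).
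\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Let $|a_j|\leq C_0^{j+1}j!\,|\zeta|^{1-j}$ and $\tau_0=1/(2C_0)$. We use the truncated Laplace transform
\[
\hat a=a_0+\sum_{j\geq1}\frac{a_j[\zeta]^j}{(j-1)!}\int_0^{\tau_0}e^{-\tau[\zeta]}\tau^{j-1}\,d\tau.
\]
The factor in front of the $j$-th integral is at most $jC_0^{j+1}|\zeta|$. So the series converges, and $|\hat a|\leq C|\zeta|$. With $\tau_0$ replaced by $\infty$, the $j$-th term would equal $a_j$. Let $k\geq1$. For $\tau\leq\tau_0$ we have $\sum_{j\geq k}jC_0^{j+1}\tau^{j-1}\leq4kC_0^{k+1}\tau^{k-1}$. For $\tau\geq\tau_0$ and $j<k$ we have $\tau^{j-1}\leq\tau_0^{j-k}\tau^{k-1}$. Hence
\[
\Big|\hat a-\sum_{j<k}a_j\Big|\leq C^{k+1}|\zeta|\int_0^\infty e^{-\tau|\zeta|/2}\tau^{k-1}\,d\tau,
\]
which gives \eqref{eq:real}.

Now assume $P\#a=a'\#P$. Write $P=\sum_\alpha D^\alpha\circ c_\alpha^\flat$ and $P^\flat(y,\xi)=\sum_\alpha c_\alpha^\flat(y)\xi^\alpha$. Then $P\Op(\hat a)-\Op(\hat a')P$ has the amplitude
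\[
e(x,y,\xi)=(P\#\hat a)(x,\xi)-\hat a'(x,\xi)P^\flat(y,\xi),
\]
where $P\#\hat a$ is a finite sum. In what follows, $(x,y)$ ranges over a polydisc which is decreased a fixed number of times, and all constants are independent of $k$. We have $|e|\leq C(1+|\zeta|)^{m+1}$. By \eqref{eq:real} there are functions $e_j$, homogeneous of degree $m+1-j$, with
\begin{equation}\label{eq:e}
\Big|e-\sum_{j<k}e_j\Big|\leq C^{k+1}k!\,|\zeta|^{m+1-k}\quad\text{for }\zeta\in\Gamma_c,\ |\zeta|\geq1/2.
\end{equation}
By Leibniz' rule, we have the identity of formal sums
\begin{equation}\label{eq:zero}
\sum_{j,\alpha}\frac1{\alpha!}\partial_\xi^\alpha D_y^\alpha e_j\big|_{y=x}=P\#a-a'\#P=0.
\end{equation}
For $k\geq1$, Taylor's formula gives
\[
e=\sum_{|\alpha|<k}\frac{(y-x)^\alpha}{\alpha!}\partial_y^\alpha e(x,x,\xi)+\sum_{|\alpha|=k}(y-x)^\alpha r_\alpha(x,y,\xi),
\]
with holomorphic $r_\alpha$ satisfying $|r_\alpha|\leq C^{k+1}(1+|\zeta|)^{m+1}$. Let $\theta_k(\xi)$ be a smooth $[0,1]$-valued function which vanishes for $|\xi|\leq k$, equals $1$ for $|\xi|\geq2k$, and satisfies $|\partial^\beta\theta_k|\leq C^{|\beta|}$ for $|\beta|\leq k$, see \cite[Theorem 1.4.2]{Ho}. In the kernel of $\Op(\theta_ke)$ we remove the factors $(y-x)^\alpha$ by integration by parts in $\xi$. This shows that the kernel of $\Op(e)$ is
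\[
K(x,y)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}(\theta_kF_k+G_k)\,d\xi,
\]
where
\[
F_k=\sum_{|\alpha|<k}\frac1{\alpha!}\partial_\xi^\alpha D_y^\alpha e\big|_{y=x}+\sum_{|\alpha|=k}D_\xi^\alpha r_\alpha,
\]
and $G_k$ consists of $(1-\theta_k)e$ and of the terms in which $\theta_k$ is differentiated.

In the term of $F_k$ with index $\alpha$, $|\alpha|<k$, insert \eqref{eq:e} with $k-|\alpha|$ in place of $k$. The homogeneous terms cancel by \eqref{eq:zero}. Cauchy's inequalities and $\alpha!\,(k-|\alpha|)!\leq k!$ then give
\[
|F_k|\leq C^{k+1}k!\,|\xi|^{m+1-k}\quad\text{for }|\xi|\geq1.
\]
The function $G_k$ is supported in $\{|\xi|\leq2k\}$. On the support of $\theta_k$, a $\xi$-derivative of order $l\leq k$ costs a factor $C^ll!\,|\xi|^{-l}\leq C^l$. Therefore $|G_k|\leq C^{k+1}$.

Given a multi-index $\gamma$, take $k=|\gamma|+m+n+2$. Both $F_k$ and $G_k$ are holomorphic in $(x,y)$. So for real $(x,y)$ near $(0,0)$, applying $\partial_{x,y}^\gamma$ to the integrand multiplies the above bounds by at most $(|\xi|+Ck)^{|\gamma|}$. It follows that
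\[
|\partial^\gamma_{x,y}K|\leq C^{k+1}k!\int_{|\xi|\geq1}|\xi|^{-n-1}\,d\xi+C^{k+1}k^{|\gamma|+n}\leq C^{|\gamma|+1}|\gamma|!\,.
\]
Thus $K$ is real analytic near $(0,0)$.
\end{proof}

\end{document}
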